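\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}_q(\pi_n(p))}
\newcommand{\bG}{\bm{\Gamma}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
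\newcommand{\bv}{\mathbf{v}}
\newcommand{\beps}{\bm{\varepsilon}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the optimal rate for sparse volatility matrix estimation from noisy high-frequency data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Large volatility matrices usually have to be estimated from discrete and noisy records of an It\^o process. Tao, Wang and Zhou determined the minimax rate for this problem under row sparsity and showed that a thresholded multi-scale estimator attains it. This paper gives a short, self-contained proof of their upper and lower bounds, for the same estimator, the same class of processes and dependent noises, and every matrix $\ell_d$ norm. The lower bound rests on an exact Gaussian identity and an entrywise bound on the inverse of a diagonally dominant matrix. These replace the determinant perturbation analysis that the original proof adapts from Cai and Zhou. The upper bound needs only two elementary bounds on moment generating functions. As by-products, a factor $n$ disappears from the entrywise tail bound, and the lower bound extends to the whole range in which the rate is bounded.
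\end{abstract}

\section{Introduction}\label{sec:intro}

High-frequency prices of a large collection of assets are commonly described by a multivariate It\^o process that is sampled on a fine grid and perturbed by microstructure noise. Risk measurement and portfolio choice require the integrated volatility matrix of that process. Its estimation meets two obstacles at once. The noise dominates the increments at the finest time scale, and the errors in individual entries accumulate when the dimension is large.

The first obstacle is well understood in fixed dimension. With $n$ noisy observations the best rate is $n^{-1/4}$ \citep{GJ01,Rei11}, and the multi-scale estimator of \citet{Zha06} reaches it. For growing dimension $p$, \citet{WZ10} regularized an averaged realized volatility matrix, and \citet{FLY12} proved entrywise concentration at the rate $n^{-1/6}$. The minimax problem was solved by \citet{TWZ13}, to whom we refer as TWZ. They showed that if the $q$th powers of the absolute entries in each row have a sum of order at most $\pi_n(p)$, then the optimal rate in spectral norm is
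\[
\pi_n(p)\bigl(n^{-1/4}\sqrt{\log p}\bigr)^{1-q}.
\]
Concentration inequalities for pre-averaging estimators were obtained later by \citet{KW16} and, for heavy-tailed data, by \citet{SKF23}.

Our purpose is to prove the theorem of TWZ by a much shorter route. Their upper bound draws on a concentration lemma of \citet{FLY12}, a moment theorem of \citet{WZ10}, the cumulant theory of \citet{SS91} and several explicit variance calculations. We work with moment generating functions throughout, so that averaging over grids and time scales costs nothing. Every term of the estimator is then either a sum of Bernstein type or a sum of noise variables with predictable weights.

The larger saving is in the lower bound. Like TWZ, we follow the scheme of \citet{CZ12}: sparse random rows are switched on or off, and one shows that no single switch can be detected. The difficulty is a chi-square distance whose reference covariance matrix contains all the other rows. The earlier proofs expand a determinant around the case of a diagonal reference matrix, and control the remainder by a long averaging argument over those rows. We observe that the determinant is an explicit function of one bilinear form in the inverse covariance matrix, and that this inverse is dominated entrywise by a matrix with row sums at most $2$. A convexity inequality then bounds the chi-square distance for \emph{every} configuration of the other rows. There is no remainder to control.

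The same difficulty arises in sparse covariance estimation from independent samples, where thresholding was studied by \citet{BL08} and proved optimal by \citet{CZ12}. \citet{RT12} gave a short lower bound for the matrix $\ell_1$ norm by perturbing a single row and column. A perturbation of this kind with $k$ entries of size $\epsilon$ has spectral norm $\sqrt{k}\,\epsilon$, whereas $k\epsilon$ is needed here. For the spectral norm, recent work such as \citet{KPST26} still refers to Cai and Zhou, and we know of no earlier simplification of their argument.

Section~\ref{sec:model} recalls the model and the estimator. The upper bounds are stated in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:proofs} derives the theorems from three propositions, which are proved in the two appendices. Only textbook facts are used without proof.

\section{Volatility matrix estimation}\label{sec:model}

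\subsection{The model set-up}

On a filtered probability space with filtration $(\mathcal F_t)$ satisfying the usual conditions, let $\mathbf B$ be a standard Brownian motion in $\mathbb R^p$ and let
\[
d\bX(t)=\bm\mu_t\,dt+\bm\sigma_t^T\,d\mathbf B_t,\qquad 0\le t\le 1,
\]
with predictable coefficients. The data are
\begin{equation}\label{model}
Y_i(t_\ell)=X_i(t_\ell)+\varepsilon_i(t_\ell),\qquad t_\ell=\ell/n,\quad 1\le i\le p,\quad 1\le \ell\le n.
\end{equation}
The target is the possibly random matrix $\bG=\int_0^1\bm\gamma(t)\,dt$, where $\bm\gamma(t)=\bm\sigma_t^T\bm\sigma_t$.

\subsection{Estimator}

For functions $x,y$ on the grid and a lag $K$, put
\[
[x,y]_K=\frac1K\sum_{\ell=K+1}^n\{x(t_\ell)-x(t_{\ell-K})\}\{y(t_\ell)-y(t_{\ell-K})\}.
\]
This is the average of the realized covariations along the $K$ subgrids $t_k,t_{k+K},\ldots$, $1\le k\le K$. Fix $\nu>0$ and let $N=\lfloor\nu\sqrt n\rfloor$. Sums over $K$ always run over $N<K\le 2N$. The multi-scale estimator of TWZ and its thresholded version have entries
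\begin{equation}\label{estimator}
\widetilde\Gamma_{ij}=\sum_K b_K[Y_i,Y_j]_K,\qquad
\widehat\Gamma_{ij}=\widetilde\Gamma_{ij}\,1(|\widetilde\Gamma_{ij}|\ge\varpi),
\end{equation}
where
\[
b_K=\frac{12K\{K-(3N+1)/2\}}{N(N^2-1)}+\frac{2N(N+1)}{n(N-1)}\{1(K=N+1)-1(K=2N)\}.
\]
The numbers $K-(3N+1)/2$ have sum $0$ and sum of squares $N(N^2-1)/12$. Hence
\begin{equation}\label{weights}
\sum_K b_K=1,\qquad \sum_K\frac{b_K}{K}=\frac1n,\qquad \max_K|b_K|\le\frac CN
\end{equation}
for a constant $C$. Nothing else about the weights will be used.

\section{Asymptotic theory for volatility matrix estimators}\label{sec:upper}

For $1\le d\le\infty$, let $\|\cdot\|_d$ denote the $\ell_d$ norm of a vector and the induced operator norm of a matrix. Thus $\|\bR\|_2$ is the spectral norm and $\|\bR\|_1$ is the largest absolute column sum. By the Riesz--Thorin theorem, $\|\bR\|_d\le\|\bR\|_1$ for symmetric $\bR$. We abbreviate
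\[
\delta=n^{-1/4}\sqrt{\log p}.
\]
The following are the conditions of TWZ, with their constants named.

\begin{itemize}
\item[A1.] We have $n^{\beta/2}\le p\le\exp(\beta_0\sqrt n)$, where $\beta>1$ and $\beta_0>0$. The noise vectors $\beps(t_\ell)$ form a centered, strictly stationary, $M$-dependent sequence that is independent of $\bX$. Their coordinates have variances at most $\kappa^2$. For some $c_0\ge1$ and $\tau_0>0$,
\[
\Prob\Bigl(\Bigl|\sum_\ell u_\ell\,\varepsilon_i(t_\ell)\Bigr|>x\Bigr)\le c_0e^{-x^2/(2\tau_0)}
\]
for every $i$, every $x>0$ and every unit vector $\bu\in\mathbb R^n$.

\item[A2.] Almost surely, $|\mu_i(t)|\le c_1$ and $0<\gamma_{ii}(t)\le c_2$ for all $i$ and $t$, and $\gamma_{ii}(t)+\gamma_{jj}(t)\pm2\gamma_{ij}(t)>0$ for $i\ne j$.

\item[A3.] For some $0\le q<1$ and a random variable $\Psi>0$ with $\E\Psi^2\le c_3^2$,
\[
\max_i\sum_j|\Gamma_{ij}|^q\le\Psi\,\pi_n(p)\qquad(\text{with }0^0=0).
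\]
\end{itemize}

Let $\cP$ be the class of models \eqref{model} that satisfy A1--A3 with given constants. The deterministic factor $\pi_n(p)$ is thought of as slowly growing, and we normalize it by $c_3\pi_n(p)\ge2$. Remark~\ref{rem:small} removes this normalization. All constants below depend only on $\nu$, on the constants in A1--A3 and, in Theorem~\ref{thm:upper}, on $\hbar$.

\begin{theorem}\label{thm:tail}
Under A1 and A2 there are constants $\varsigma,\varsigma_1\ge1$ such that, for all large $n$, all $i,j$ and all $x>0$,
\[
\Prob(|\widetilde\Gamma_{ij}-\Gamma_{ij}|\ge x)\le\varsigma_1\exp\{-\sqrt n\,\min(x^2,x)/\varsigma\}.
\]
In particular, with $\varsigma_0=7(1+\beta_0)\varsigma^2$,
\begin{equation}\label{tail}
\Prob(|\widetilde\Gamma_{ij}-\Gamma_{ij}|\ge x)\le\varsigma_1\exp(-\sqrt n\,x^2/\varsigma_0),\qquad 0<x\le\varsigma_0/\varsigma.
\end{equation}
\end{theorem}

\begin{remark}
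Theorem 1 of TWZ is \eqref{tail} for $x$ near zero, with an extra factor $n$ on the right. The threshold below need not be small when $\log p$ is of order $\sqrt n$, and $\varsigma_0$ is chosen to cover that case as well.
\end{remark}

\begin{theorem}\label{thm:upper}
Let $\varpi=\hbar n^{-1/4}\sqrt{\log(np)}$, where $\hbar\ge5\sqrt{\varsigma_0}$ is fixed. There is a constant $C^*$ such that, for all large $n$ and all $1\le d\le\infty$,
\[
\sup_{\cP}\E\|\widehat\bG-\bG\|_d^2\le C^*\bigl[\pi_n(p)\,\delta^{1-q}\bigr]^2 .
\]
\end{theorem}

\section{Optimal convergence rate}\label{sec:lower}

The next theorem shows that no estimator based on the data \eqref{model} improves on this rate.

\begin{theorem}\label{thm:lower}
There is a constant $C_*>0$ such that, for all large $n$ and all $1\le d\le\infty$,
\[
\inf_{\check\bG}\sup_{\cP}\E\|\check\bG-\bG\|_d^2\ge C_*\bigl[\min\{\pi_n(p)\,\delta^{1-q},1\}\bigr]^2 .
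\]
\end{theorem}

\begin{remark}
TWZ assume $\pi_n(p)\le\aleph n^{(1-q)/4}(\log p)^{-(3-q)/2}$ for a constant $\aleph$, which says that $\pi_n(p)\delta^{1-q}\le\aleph/\log p$. Theorems~\ref{thm:upper} and~\ref{thm:lower} therefore contain their Theorems 2 and 3, together with the extension to $\ell_d$ norms in their Remark 3. They also show that $\widehat\bG$ is rate-optimal whenever $\pi_n(p)\delta^{1-q}$ is bounded.
\end{remark}

\subsection{Model transformation}\label{sec:transform}

As in TWZ, we pass to a Gaussian submodel and decorrelate it in time. For $s\ge2$, let $\mathcal A(s)$ be the set of symmetric $p\times p$ matrices $\bA$ with zero diagonal such that
\[
\|\bA\|_1\le1/2,\qquad \max_i\sum_j|A_{ij}|^q\le s/2 .
\]
Take $s=c_3\pi_n(p)$ and $\eta=\min(1,c_2,\kappa^2,\tau_0)$. For $\bA\in\mathcal A(s)$ let
\[
\bG=\eta(\bI+\bA),\qquad \bX(t)=\bG^{1/2}\mathbf B_t,\qquad \varepsilon_i(t_\ell)\ \text{i.i.d. }\cN(0,\eta).
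\]
The matrix $\bG$ is positive definite and $\sum_j|\Gamma_{ij}|^q\le1+s/2\le s$. So this model belongs to $\cP$, with $\Psi=c_3$.

The $p\times n$ data matrix $\mathbf Y$ is centered Gaussian with covariance $\eta\{(\bI+\bA)\otimes\bT+\bI\otimes\bI\}$, where $T_{\ell\ell'}=\min(t_\ell,t_{\ell'})$. Let $\mathbf o_1,\ldots,\mathbf o_n$ be orthonormal eigenvectors of $\bT$ with eigenvalues $\varphi_1,\ldots,\varphi_n$. The vectors $\bU_\ell=\mathbf Y\mathbf o_\ell/\sqrt{\eta(1+\varphi_\ell)}$ determine $\mathbf Y$. They are independent, and
\begin{equation}\label{reduced}
\bU_\ell\sim\cN(0,\bI+w_\ell\bA),\qquad 1\le\ell\le n,
\end{equation}
where $w_\ell=\varphi_\ell/(1+\varphi_\ell)$. The only information we need about these numbers is
\begin{equation}\label{effective}
0\le w_\ell\le1,\qquad \sum_\ell w_\ell\le3\sqrt n .
\end{equation}

To verify the second bound, note that $\sum_\ell w_\ell$ is the trace of $\bW=\bT(\bI+\bT)^{-1}$, and that $\bW\preceq\bI$ and $\bW\preceq\bT$. Let $L=\lceil\sqrt n\rceil$, and let $\bm\Pi$ be the orthogonal projection onto the vectors whose $\ell$th coordinate depends only on $\lceil Lt_\ell\rceil$. Its rank is at most $L$. For a scalar Brownian motion $B$, the mean squared distance from $(B(t_\ell))_\ell$ to the range of $\bm\Pi$ equals $\tr\{(\bI-\bm\Pi)\bT\}$. Comparison with $(B(\lceil Lt_\ell\rceil/L))_\ell$ bounds this by $n/L$. Hence
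\[
\tr\bW\le\tr\bm\Pi+\tr\{(\bI-\bm\Pi)\bT\}\le L+n/L\le3\sqrt n .
\]

\subsection{Lower bound}

It remains to bound the risk in the transformed model.

\begin{theorem}\label{thm:reduced}
Suppose that $n^{\beta/2}\le p\le\exp(\beta_0\sqrt n)$ with $\beta>1$, and that we observe independent vectors \eqref{reduced} with known $w_\ell$ satisfying \eqref{effective}. There is a constant $c>0$ such that, for all large $n$, all $s\ge2$ and all $1\le d\le\infty$,
\[
\inf_{\check\bA}\sup_{\bA\in\mathcal A(s)}\E\|\check\bA-\bA\|_d\ge c\min(s\,\delta^{1-q},1).
\]
\end{theorem}

\begin{remark}
Condition \eqref{effective} expresses that the effective sample size is of order at most $\sqrt n$. The choice $w_\ell=1(\ell\le\sqrt n)$ is covariance estimation from $\lfloor\sqrt n\rfloor$ i.i.d.\ Gaussian vectors. The proof below therefore also gives the main term of the lower bound of \citet[Theorem 2]{CZ12}.
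\end{remark}

\section{Proofs}\label{sec:proofs}

The letters $c$ and $C$ stand for positive constants that may differ between occurrences. They do not depend on $n$, $p$, the model in the class, or indices such as $i$, $j$ and $K$. We take $n$ so large that $N>M+1$ and $4N\le n$.

\subsection{Proofs of Theorems \ref{thm:tail} and \ref{thm:upper}}

Call a random variable $S$ \emph{regular} if, with constants that are uniform in the above sense,
\[
\E e^{\lambda S}\le C\exp(C\lambda^2/N)\qquad\text{for }|\lambda|\le cN .
\]
If $\alpha=\sum_k|\alpha_k|$, convexity gives $\E\exp(\lambda\sum_k\alpha_kS_k)\le\max_{k,\pm}\E\exp(\pm\lambda\alpha S_k)$. This yields the following rule, which requires no independence.
\begin{itemize}
\item[(R)] A linear combination of regular variables is regular if its coefficients are deterministic and have a bounded absolute sum.
\end{itemize}
The next two propositions hold under A1 and A2. They are proved in Appendix~\ref{app:upper}.

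\begin{proposition}\label{prop:signal}
For $N<K\le2N$, the variable $[X_i,X_j]_K-\Gamma_{ij}$ is regular.
\end{proposition}

\begin{proposition}\label{prop:noise}
The variables $[X_i,\varepsilon_j]_K$, $N<K\le2N$, and $\sum_Kb_K[\varepsilon_i,\varepsilon_j]_K$ are regular.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Since $\sum_Kb_K=1$,
\[
\widetilde\Gamma_{ij}-\Gamma_{ij}=\sum_Kb_K\bigl\{[X_i,X_j]_K-\Gamma_{ij}+[X_i,\varepsilon_j]_K+[X_j,\varepsilon_i]_K\bigr\}+\sum_Kb_K[\varepsilon_i,\varepsilon_j]_K .
\]
This is regular by \eqref{weights}, (R) and the two propositions. Chernoff's bound with $\lambda=\pm cN\min(x,1)$, for small $c$, gives the first assertion. The second follows because $\min(x^2,x)/\varsigma\ge x^2/\varsigma_0$ when $x\le\varsigma_0/\varsigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We use the standard thresholding argument \citep{BL08,CZ12}. With $\Delta_{ij}=|\widetilde\Gamma_{ij}-\Gamma_{ij}|$,
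\[
|\widehat\Gamma_{ij}-\Gamma_{ij}|\le3\min(|\Gamma_{ij}|,\varpi)+3\Delta_{ij}1(\Delta_{ij}>\varpi/2).
\]
Indeed, the left side never exceeds $\varpi+\Delta_{ij}$. This proves the inequality unless $\Delta_{ij}\le\varpi/2$ and $|\Gamma_{ij}|<\varpi/2$, and in that case $\widehat\Gamma_{ij}=0$. Now $\min(|\Gamma_{ij}|,\varpi)\le|\Gamma_{ij}|^q\varpi^{1-q}$, so A3 and the Cauchy--Schwarz inequality give
\begin{equation}\label{risk}
\E\|\widehat\bG-\bG\|_1^2\le18c_3^2\pi_n(p)^2\varpi^{2-2q}+18p\sum_{i,j}\bigl\{\E\Delta_{ij}^4\;\Prob(\Delta_{ij}>\varpi/2)\bigr\}^{1/2}.
\end{equation}
The first term has the required order, because $\log(np)\le3\log p$.

For the second term let $x=\frac52\sqrt{\varsigma_0}\,n^{-1/4}\sqrt{\log(np)}\le\varpi/2$. Since $\log(np)\le(1+\beta_0)\sqrt n$, we have $x\le\varsigma_0/\varsigma$. Thus \eqref{tail} gives $\Prob(\Delta_{ij}>\varpi/2)\le\varsigma_1(np)^{-25/4}$. Integrating the first bound of Theorem~\ref{thm:tail} gives $\E\Delta_{ij}^4\le C$. So the second term of \eqref{risk} is at most
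\[
Cp^3(np)^{-25/8}\le Cn^{-3}\le C\pi_n(p)^2\delta^{2-2q}.
\]
This proves the case $d=1$. The other cases follow because $\widehat\bG-\bG$ is symmetric.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:lower} and \ref{thm:reduced}}

In the submodel of Section~\ref{sec:transform}, an estimator $\check\bG$ yields $\check\bA=\check\bG/\eta-\bI$, and $\check\bG-\bG=\eta(\check\bA-\bA)$. Theorem~\ref{thm:lower} thus follows from Theorem~\ref{thm:reduced} and Jensen's inequality. We prove Theorem~\ref{thm:reduced} by bounding a Bayes risk. The prior is that of \citet{CZ12}, except that the columns are split into blocks. This makes the positions within a row conditionally independent.

\medskip\noindent\emph{Step 1: Choose the prior.} Put
\[
\upsilon^2=\min\Bigl\{\frac1{4\beta_0},\frac{\beta-1}{12\beta}\Bigr\},\qquad
\epsilon=\upsilon\delta,\qquad
k=\Bigl\lfloor\tfrac12\min(s\epsilon^{-q},\epsilon^{-1})\Bigr\rfloor .
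\]
Then $\epsilon\le1/2$ and $k\ge1$. Using $\sqrt n\le p^{1/\beta}$ for the last inequality, we have
\begin{equation}\label{sizes}
k\epsilon^q\le\frac s2,\qquad \frac14\min(s\epsilon^{1-q},1)\le k\epsilon\le\frac12,\qquad k^2\le\frac1{4\epsilon^2}\le\frac{p^{1/\beta}}{4\upsilon^2\log p}.
\end{equation}
In particular $m=\lfloor p/(3k)\rfloor$ is at least $p/(4k)$ for large $n$. Fix disjoint subsets $I,J_1,\ldots,J_k$ of $\{1,\ldots,p\}$ with $|I|=km$ and $|J_r|=2m$.

A \emph{pattern} is a family $(\ba_i)_{i\in I}$ of vectors in $\{0,1\}^p$ with two properties:
\begin{itemize}
\item each $\ba_i$ has exactly one $1$ in each block $J_r$, and none elsewhere;
\item every coordinate of $\sum_i\ba_i$ is at most $k$.
\end{itemize}
Patterns exist: in each block, use $m$ of the positions $k$ times each. Draw a pattern uniformly at random. Independently, draw i.i.d.\ fair bits $\theta_i\in\{0,1\}$, $i\in I$. With $\be_i$ the standard basis vectors, set
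\begin{equation}\label{prior}
\bA=\epsilon\sum_{i\in I}\theta_i(\be_i\ba_i^T+\ba_i\be_i^T).
\end{equation}
Each row of $\bA$ has at most $k$ nonzero entries, all equal to $\epsilon$. Hence $\bA\in\mathcal A(s)$ by \eqref{sizes}.

\medskip\noindent\emph{Step 2: Reduce the loss to single rows.} Let $\bv$ be the indicator vector of $J_1\cup\cdots\cup J_k$. Then $(\bA\bv)_i=k\epsilon\theta_i$ for $i\in I$, and $\|\bv\|_d=(2|I|)^{1/d}$. For any matrix $\bR$, H\"older's inequality gives
\[
\sum_{i\in I}|(\bR\bv)_i|\le|I|^{1-1/d}\|\bR\bv\|_d\le2|I|\,\|\bR\|_d .
\]
Therefore
\begin{equation}\label{rows}
\|\check\bA-\bA\|_d\ge\frac1{2|I|}\sum_{i\in I}\bigl|(\check\bA\bv)_i-k\epsilon\theta_i\bigr| .
\end{equation}

\medskip\noindent\emph{Step 3: Bound the affinity.} Fix $i\in I$ and condition on $(\theta_{i'},\ba_{i'})$ for all $i'\ne i$. The bit $\theta_i$ remains fair and independent of $\ba_i$. Let $f_0$ and $f_1$ be the conditional densities of $(\bU_1,\ldots,\bU_n)$ when $\theta_i=0$ and $\theta_i=1$. The following bound is proved in Appendix~\ref{app:lower}.

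\begin{proposition}\label{prop:chi}
For every value of the conditioning variables, $\int f_1^2/f_0\le\exp(4k^2p^{-1/\beta})$.
\end{proposition}

By \eqref{sizes}, this bound is at most $\exp\{1/(\upsilon^2\log p)\}\le2$ for large $n$. The Cauchy--Schwarz inequality then gives $\int|f_1-f_0|\le(\int f_1^2/f_0-1)^{1/2}\le1$, that is, $\int\min(f_0,f_1)\ge1/2$.

\medskip\noindent\emph{Step 4: Sum over the rows.} For any statistic $Z$, the conditional mean of $|Z-k\epsilon\theta_i|$ is
\[
\frac12\int\bigl(|Z|f_0+|Z-k\epsilon|f_1\bigr)\ge\frac{k\epsilon}2\int\min(f_0,f_1)\ge\frac{k\epsilon}4 .
\]
By \eqref{rows} and \eqref{sizes}, every estimator has Bayes risk at least $k\epsilon/8\ge\min(s\epsilon^{1-q},1)/32$. Since $\epsilon=\upsilon\delta$, Theorem~\ref{thm:reduced} follows. \qed

\appendix
\renewcommand{\thesection}{\Roman{section}}
\section*{Appendices}

\section{Proofs of Propositions \ref{prop:signal} and \ref{prop:noise}}\label{app:upper}

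We begin with the classical estimate behind Bernstein's inequality. It will be applied along residue classes, which are then recombined by convexity, a device that goes back to \citet{Hoe63}.

\begin{lemma}\label{lem:bernstein}
Let $(Z_k)$ be a finite sequence adapted to a filtration $(\mathcal G_k)$. Suppose that $\E(e^{|Z_k|/\alpha_k}\mid\mathcal G_{k-1})\le C$ and $|\E(Z_k\mid\mathcal G_{k-1})|\le\rho_k$ for deterministic $\alpha_k>0$ and $\rho_k\ge0$. Then, for $|\lambda|\max_k\alpha_k\le1$,
\[
\E\exp\Bigl(\lambda\sum_kZ_k\Bigr)\le\exp\Bigl(|\lambda|\sum_k\rho_k+C\lambda^2\sum_k\alpha_k^2\Bigr).
\]
\end{lemma}

\begin{proof}
Comparing power series gives $e^{\lambda z}\le1+\lambda z+\lambda^2\alpha_k^2e^{|z|/\alpha_k}$. Hence $\E(e^{\lambda Z_k}\mid\mathcal G_{k-1})\le\exp(|\lambda|\rho_k+C\lambda^2\alpha_k^2)$, and we iterate.
\end{proof}

\subsection{Proof of Proposition \ref{prop:signal}}

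Let $h=K/n$, so that $c/N\le h\le C/N$. Write the increment of $X_i$ over $[t,t+h]$ as $W_i+V_i$, where $W_i$ is the martingale part and $|V_i|\le c_1h$. The martingale has quadratic variation at most $c_2h$ on this interval, so its exponential supermartingale gives $\E(e^{\lambda W_i}\mid\mathcal F_t)\le e^{\lambda^2c_2h/2}$. Integrating $\lambda$ against $\cN(0,1/(2c_2h))$ yields
\[
\E\bigl(e^{W_i^2/(4c_2h)}\mid\mathcal F_t\bigr)\le\sqrt2 .
\]
Consider
\[
Z=(W_i+V_i)(W_j+V_j)-\int_t^{t+h}\gamma_{ij}(r)\,dr .
\]
Since $|\gamma_{ij}|\le c_2$, we have $|Z|\le W_i^2+W_j^2+Ch$. Also, $W_iW_j-\int_t^{t+h}\gamma_{ij}$ has conditional mean zero, and each remaining term of $Z$ contains a drift factor. By the Cauchy--Schwarz inequality,
\[
\E\bigl(e^{|Z|/(8c_2h)}\mid\mathcal F_t\bigr)\le C,\qquad |\E(Z\mid\mathcal F_t)|\le Ch^{3/2}.
\]

Let $S$ be the realized covariation of $X_i$ and $X_j$ along one of the $K$ subgrids, minus $\Gamma_{ij}$. Then $S$ is a sum of at most $1/h$ consecutive variables of the form $Z$, plus a term bounded by $2c_2h$ from the two ends of $[0,1]$. Lemma~\ref{lem:bernstein} gives
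\[
\E e^{\lambda S}\le\exp(C|\lambda|N^{-1/2}+C\lambda^2/N),\qquad|\lambda|\le cN .
\]
As $|\lambda|N^{-1/2}\le1+\lambda^2/N$, the variable $S$ is regular. By (R), so is its average over the subgrids. \qed

\subsection{Proof of Proposition \ref{prop:noise}}

By the standard equivalent descriptions of centered sub-Gaussian variables \citep[Section 2.5]{Ver18}, A1 provides a constant $C_0$ such that every deterministic linear combination $\xi=\sum_\ell u_\ell\varepsilon_i(t_\ell)$ with $\bu\ne0$ satisfies
\begin{equation}\label{subg}
\E e^{\xi}\le\exp(C_0\|\bu\|_2^2),\qquad \E\exp\{\xi^2/(C_0\|\bu\|_2^2)\}\le2 .
\end{equation}
The next lemma allows random weights. Its proof is a familiar decoupling argument for exponential supermartingales; see \citet{dlPG99}.

\begin{lemma}\label{lem:weights}
Let each $u_\ell$ be a function of $\bX$ and of the $\beps(t_r)$ with $r<\ell-M$. Suppose that
\begin{equation}\label{energy}
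\E\exp(\phi N\|\bu\|_2^2)\le Ce^{C\phi}\qquad\text{for }0\le\phi\le cN .
\end{equation}
Then $\sum_\ell u_\ell\varepsilon_i(t_\ell)$ is regular.
\end{lemma}

\begin{proof}
By (R), it suffices to treat the sum $S$ over one residue class modulo $M+1$. Within this class, $\varepsilon_i(t_\ell)$ is independent of the $\sigma$-field generated by $u_\ell$ and all earlier weights and noise variables. Successive conditioning and \eqref{subg} give $\E\exp(2\lambda S-4C_0\lambda^2\|\bu\|_2^2)\le1$. By the Cauchy--Schwarz inequality,
\[
\E e^{\lambda S}\le\bigl\{\E\exp(4C_0\lambda^2\|\bu\|_2^2)\bigr\}^{1/2}.
\]
Now apply \eqref{energy} with $\phi=4C_0\lambda^2/N$.
\end{proof}

\noindent\emph{The mixed term.} Let $D_\ell=X_i(t_\ell)-X_i(t_{\ell-K})$ for $K<\ell\le n$, and $D_\ell=0$ otherwise. Then
\[
[X_i,\varepsilon_j]_K=\sum_\ell u_\ell\varepsilon_j(t_\ell),\qquad u_\ell=(D_\ell-D_{\ell+K})/K,
\]
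and $N\|\bu\|_2^2\le4[X_i,X_i]_K$. Proposition~\ref{prop:signal} and $\Gamma_{ii}\le c_2$ give \eqref{energy}, so Lemma~\ref{lem:weights} applies.

\medskip\noindent\emph{The pure noise term.} Multiplying out the increments gives
\begin{equation}\label{split}
\sum_Kb_K[\varepsilon_i,\varepsilon_j]_K=\sum_\ell z_\ell\,\varepsilon_i(t_\ell)\varepsilon_j(t_\ell)-\sum_\ell u^{(j)}_\ell\varepsilon_i(t_\ell)-\sum_\ell u^{(i)}_\ell\varepsilon_j(t_\ell),
\end{equation}
where
\[
z_\ell=\sum_K\frac{b_K}K\{1(\ell>K)+1(\ell\le n-K)\},\qquad
u^{(j)}_\ell=\sum_{K<\ell}\frac{b_K}K\,\varepsilon_j(t_{\ell-K}).
\]
We show that each of the three sums is regular.

By \eqref{weights}, $\sum_\ell z_\ell=2\sum_Kb_K(n/K-1)=0$. By stationarity, we may therefore center the products in the first sum without changing it. Moreover $|z_\ell|\le C/N$ for all $\ell$, and $z_\ell=2/n$ for all but at most $4N$ indices. Hence $\sum_\ell z_\ell^2\le C/N$. Along a residue class modulo $M+1$ the terms are independent. By \eqref{subg}, Lemma~\ref{lem:bernstein} applies to the nonzero ones with $\alpha_\ell=C|z_\ell|$ and $\rho_\ell=0$. Together with (R), this shows that the first sum is regular.

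For the other two sums it suffices, by Lemma~\ref{lem:weights}, to check \eqref{energy} for $u_\ell=u_\ell^{(j)}$. The coefficients defining $u_\ell$ have sum of squares at most $C/N^3$. By \eqref{subg}, $Z_\ell=2N^2u_\ell^2$ satisfies $\E e^{Z_\ell/\alpha}\le2$, and hence $\E Z_\ell\le\alpha$, with $\alpha=C/N$. The variable $Z_\ell$ involves only the time indices from $\ell-2N$ to $\ell-N-1$. Since $N>M$, the $Z_\ell$ in a residue class $R$ modulo $2N$ are independent, and there are at most $CN$ of them. Lemma~\ref{lem:bernstein} gives
\[
\E\exp\Bigl(\phi\sum_{\ell\in R}Z_\ell\Bigr)\le\exp(C\phi+C\phi^2/N)\le e^{C\phi},\qquad0\le\phi\le cN .
\]
Finally, $N\|\bu\|_2^2$ is the average of $\sum_{\ell\in R}Z_\ell$ over the $2N$ classes. So \eqref{energy} follows by convexity. \qed

\section{Proof of Proposition \ref{prop:chi}}\label{app:lower}

\subsection{A Gaussian identity}

Formula \eqref{gauss} below is well known; see, for example, \citet{DK21}. Its rank-two case around the identity matrix is used in lower bounds for sparse regression, as in \citet{CG17}. The point here is to keep the reference covariance matrix general.

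\begin{lemma}\label{lem:gauss}
Let $\bS$ be positive definite, and let $\be$ be a unit vector with $\bS\be=\be$. For $\bu\perp\be$ with $\bu^T\bS^{-1}\bu<1$, let $g_{\bu}$ be the density of $\cN(0,\bS+\be\bu^T+\bu\be^T)$. For any two such vectors $\bu$ and $\bv$,
\[
\int\frac{g_{\bu}\,g_{\bv}}{g_0}=\frac1{1-\bu^T\bS^{-1}\bv}.
\]
\end{lemma}

\begin{proof}
The change of variables $\mathbf x\mapsto\bS^{-1/2}\mathbf x$ fixes $\be$ and preserves $\be^\perp$, so we may assume $\bS=\bI$. Then $\bP=\be\bu^T+\bu\be^T$ and $\bQ=\be\bv^T+\bv\be^T$ have spectral norms less than $1$. Consequently $\bR=(\bI+\bP)^{-1}+(\bI+\bQ)^{-1}-\bI$ is positive definite, and Gaussian integration gives
\begin{equation}\label{gauss}
\int\frac{g_{\bu}\,g_{\bv}}{g_0}=\det\{(\bI+\bP)\bR(\bI+\bQ)\}^{-1/2}=\det(\bI-\bP\bQ)^{-1/2}.
\end{equation}
We have $\bP\bQ=(\bu^T\bv)\be\be^T+\bu\bv^T$. The two summands act on $\mathbb R\be$ and on $\be^\perp$ respectively, so $\det(\bI-\bP\bQ)=(1-\bu^T\bv)^2$.
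\end{proof}

\subsection{The chi-square bound}

Recall that $(\theta_{i'},\ba_{i'})$ is fixed for all $i'\ne i$. Call a position in $J_r$ \emph{free} if fewer than $k$ of these $\ba_{i'}$ use it, and let $J_r'$ be the set of free positions. These vectors place fewer than $km$ ones in $J_r$, so $|J'_r|\ge m$. A vector $\ba_i$ completes the pattern exactly when it uses one free position in each block. Conditionally, its $k$ positions are therefore independent and uniform on $J_1',\ldots,J_k'$. Let $\ba$ and $\ba'$ be independent vectors with this law.

Let $\bF$ be the matrix \eqref{prior} without its $i$th summand, and put $\bS_\ell=\bI+w_\ell\bF$. The matrix $\bF$ is symmetric, with nonnegative entries and row sums at most $1/2$. Hence $\bH=\sum_{t\ge0}\bF^t$ is symmetric, with nonnegative entries and row sums at most $2$, and
\[
\bS_\ell^{-1}=\sum_{t\ge0}(-w_\ell\bF)^t\le\bH\qquad\text{entrywise, for every }\ell .
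\]
The vector $\bh=\bH\ba'$ thus satisfies
\begin{equation}\label{key}
0\le h_j\le2,\qquad\sum_jh_j\le2k,\qquad
\epsilon^2\ba^T\bS_\ell^{-1}\ba'\le\epsilon^2\ba^T\bh\le2k\epsilon^2\le\tfrac12 .
\end{equation}

Under $f_0$, the vector $\bU_\ell$ has covariance $\bS_\ell$, and $\bS_\ell\be_i=\be_i$. The density $f_1$ is the mixture over $\ba$ of the product densities with covariances $\bS_\ell+w_\ell\epsilon(\be_i\ba^T+\ba\be_i^T)$. The hypotheses of Lemma~\ref{lem:gauss} hold by $\ba\perp\be_i$ and the case $\ba'=\ba$ of \eqref{key}. We use Fubini's theorem and that lemma, followed by \eqref{key}, the inequality $(1-x)^{-1}\le e^{2x}$ on $[0,1/2]$ and \eqref{effective}. The result is
\[
\int\frac{f_1^2}{f_0}=\E\prod_{\ell=1}^n\frac1{1-w_\ell^2\epsilon^2\,\ba^T\bS_\ell^{-1}\ba'}\le\E\exp(\lambda\,\ba^T\bh),
\qquad\lambda=6\sqrt n\,\epsilon^2=6\upsilon^2\log p .
\]
By convexity, $e^{\lambda x}\le1+xe^{2\lambda}/2$ for $0\le x\le2$. Independence across the blocks and \eqref{key} now give
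\[
\E\bigl(e^{\lambda\ba^T\bh}\mid\ba'\bigr)=\prod_{r=1}^k\frac1{|J'_r|}\sum_{j\in J'_r}e^{\lambda h_j}
\le\prod_{r=1}^k\Bigl(1+\frac{e^{2\lambda}}{2m}\sum_{j\in J_r}h_j\Bigr)\le\exp\Bigl(\frac{ke^{2\lambda}}m\Bigr).
\]
Since $m\ge p/(4k)$ and $e^{2\lambda}=p^{12\upsilon^2}\le p^{1-1/\beta}$, the last exponent is at most $4k^2p^{-1/\beta}$. \qed

\begin{remark}\label{rem:small}
The normalization $c_3\pi_n(p)\ge2$ can be replaced by the requirement that $\pi_n(p)$ stay above a positive constant and that the class be nonempty. The upper bound uses no more than this.

For the lower bound with $q>0$, take $s=\eta^{-q}c_3\pi_n(p)$ in Section~\ref{sec:transform} and decrease the constant $\eta$ until $s\ge2$.

For $q=0$, the only remaining case is $1\le c_3\pi_n(p)<2$, where the claimed rate is $\delta$. Test $\bA=0$ against $\bA=\epsilon\be_j\be_j^T$ with $j$ uniform on $\{1,\ldots,p\}$, halving $\eta$ so that A2 holds. Formula \eqref{gauss} is valid for all symmetric $\bP,\bQ$ of spectral norm less than $1$. It shows that the chi-square distance is
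\[
p^{-1}\Bigl\{\prod_\ell(1-w_\ell^2\epsilon^2)^{-1/2}-1\Bigr\}\le p^{3\upsilon^2-1}\le1 .
\]
Each alternative is at distance $\epsilon$ from $0$ in every $\ell_d$ norm. Step 4, with $k=1$ and $Z=\|\check\bA\|_d$, then bounds the risk below by $\epsilon/4$.
\end{remark}

\end{document}
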